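\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Exact time law for the invulnerability of scale-free networks under attack and repair, and a comparison with random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyse the attack and repair model of Chi, Yang and Cai, in which a node of maximum degree repeatedly loses its links and is reconnected to each other node with probability $p$. Its invulnerability $I(s)$, the reciprocal of the smallest maximum degree seen up to time $s$, has been studied by simulation. For scale-free (SF) networks we prove a law with no fitted parameter: $I(s)$ reaches $1/K$ at time $(1+o(1))\,n(K)/F(K)$. Here $n(K)$ is the initial number of nodes of degree above $K$, and $F$ is the distribution function of the repaired degree. For Barab\'asi--Albert networks on $N$ nodes this holds for large $K$ with $\sqrt{pN}\ll K\le N^{1/7}$. For Erd\H{o}s--R\'enyi random graphs (RG) with $pN$ large, we bound the corresponding times from both sides and prove that the evolving network is quasi-random, with average degree $(1+o(1))/I(s)$. It follows that SF networks are strictly more invulnerable than RG networks at equal times in the slow regime, and that RG networks do not break into small clusters there.
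\end{abstract}

\maketitle

\section{Introduction}

Power grids, communication systems and living cells are damaged and mended many times, and all are commonly modelled as networks. Two models serve as benchmarks. In the random graph (RG) of Erd\H{o}s and R\'enyi~\cite{ER}, pairs of nodes are linked independently and the degrees are nearly equal. In the scale-free (SF) network of Barab\'asi and Albert (BA)~\cite{BA}, each arriving node sends $m$ links preferentially to well-connected nodes, and the degree distribution decays as $k^{-3}$~\cite{BRST}. The response of such networks to one round of node removal is well understood from simulation~\cite{AJB} and from percolation theory~\cite{Cohen,Callaway}.

Chi, Yang and Cai~\cite{CYC} let attack and repair alternate indefinitely. They measured stability by the invulnerability $I(s)$, an analogue of the gap in the Bak--Sneppen model~\cite{BS}. Their simulations showed a plateau $I_c$. They fitted it by $\langle k\rangle^{-1.5}$ for RG networks (see also~\cite{CYC2}) and by an exponential in the repair probability for SF networks, and described the evolved networks as collections of small, highly clustered groups. Their later simulations~\cite{CYC3} suggested a power of the repair probability in both cases, with SF networks slightly more invulnerable. Hu, Li and Zhou~\cite{Hu} treated a repair model by generating functions, but studied its giant component. The closest rigorous work concerns the rank-driven processes of Grinfeld, Knight and Wade~\cite{GKW} and the beauty contest process of Grinfeld, Volkov and Wade~\cite{GVW}. There a replacement leaves the surviving values unchanged. In a network, each attack and each repair changes the degrees of many other nodes.

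We know of no published derivation of how $I(s)$ depends on time or on the initial network. In this paper we find its asymptotically exact time dependence for heavy-tailed networks whose hubs are dilute (Theorem~\ref{sf}). This main result replaces the fitted laws for SF networks by an explicit staircase. For RG networks, where the interactions between nodes cannot be neglected, we bound the times of the steps and determine the large-scale structure of the network on every step (Theorem~\ref{rg}). Together, the two theorems prove and quantify the advantage of SF networks seen in the simulations.

\section{Evolution model}

Let $G_0$ be a simple graph on $N$ nodes and let $0<p\le 1/2$ be the repair probability. Put $q=1-p$ and $\lambda=pN$. We write $\Delta(\cdot)$ for the maximum degree and $e(\cdot)$ for the number of links. Step $s=1,2,\dots$ has two parts.

\begin{enumerate}
\item \textit{Attack}: a node $v_s$ of maximum degree in $G_{s-1}$ is chosen, with ties broken at random. We call $H_s=G_{s-1}-v_s$ the \textit{core}, and put $L_s=\Delta(H_s)$.
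\item \textit{Repair}: each node of $H_s$ is put into a set $S_s$ independently with probability $p$. Joining $v_s$ to $S_s$ gives $G_s$.
\end{enumerate}

The repaired degrees $d_s=|S_s|$ are independent $\mathrm{Bin}(N-1,p)$ variables. Let $\pi(k)=\Prob(d_s=k)$ and $F(k)=\Prob(d_s\le k)$. The invulnerability and its passage times are
\begin{equation}
I(s)=\frac{1}{\min_{0\le t\le s}\Delta(G_t)},\qquad \tau_K=\min\{s\ge0:\Delta(G_s)\le K\}.
\end{equation}
Thus $I(s)=1/K$ exactly when $\tau_K\le s<\tau_{K-1}$.

The \textit{past} at step $s$ is the history up to and including the choice of $v_s$. All limits are as $N\to\infty$, and ``w.h.p.'' means with probability tending to one.

\section{Results and discussions}

\subsection{Stability of the core}

Call step $s$ \textit{effective} if $v_{s+1}\ne v_s$. A step that is not effective has $d_s\ge L_s$ and $H_{s+1}=H_s$. An effective step is of one of two kinds:
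\begin{enumerate}
\item[(i)] $S_s$ contains no node of degree $L_s$ in $H_s$. Then $d_s\le L_s$, and $v_{s+1}$ has degree $L_s$ in $G_s$.
\item[(ii)] $S_s$ contains such a node. Then $d_s\le L_s+1$, and $v_{s+1}$ is a node of $S_s$ with degree $L_s$ in $H_s$.
\end{enumerate}
In all cases
\begin{equation}\label{balance}
e(H_{s+1})=e(H_s)-[\Delta(G_s)-d_s]\le e(H_s).
\end{equation}
A monotone functional of the core is also the starting point of~\cite{GVW}.

We need three elementary estimates. First, let $U$ be a set of nodes determined by the past. The set $S_s$ misses $U$ with probability at least $q^{|U|}$, independently of $S_s\setminus U$. Hence
\begin{equation}\label{thin}
\Prob\big(|S_s\setminus U|\le k\mid\text{past}\big)\le q^{-|U|}F(k).
\end{equation}
Second, $\pi(k+1)/\pi(k)=(N-1-k)p/[(k+1)q]$ gives
\begin{equation}\label{ratio}
\frac{F(k+1)}{F(k)}\le 1+\frac{2\lambda}{k+1},\qquad\text{and}\qquad \frac{F(k+1)}{F(k)}\ge\frac{\lambda}{k+1}\quad\text{if }k+1\le\lambda .
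\end{equation}
Third, if each of $T$ successive events has conditional probability at most $\mu/T$, the number that occur is dominated by a binomial variable of mean at most $\mu$. It therefore obeys the upper-tail Chernoff bounds. In particular, it reaches $x$ with probability at most $(\mathrm e\mu/x)^x$.

\subsection{Invulnerability of random graphs}

As in~\cite{CYC}, the initial connection probability equals the repair probability. We write $e_G(A)$ for the number of links of $G$ inside a set $A$.

\begin{theorem}\label{rg}
Let $G_0$ be the random graph $G(N,p)$, with $\lambda\to\infty$ and $\lambda\le N^{1/4}$. Put $\xi=N\sqrt{\lambda\ln\lambda}$ and fix $\varepsilon,\eta\in(0,1/2)$. There is $C=C(\varepsilon)$ such that w.h.p.\ the following hold for all integers $K\in[\varepsilon\lambda,(1-\varepsilon)\lambda]$. The passage time satisfies
\begin{equation}\label{rgtime}
N\lambda^{-1-\eta}\le \tau_K F(K)\le C\xi .
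\end{equation}
At every time $s$ with $I(s)=1/K$, every set $A$ of nodes satisfies
\begin{equation}\label{quasi}
\left|e_{G_s}(A)-\frac{K|A|^2}{2N}\right|\le C\xi .
\end{equation}
\end{theorem}

Since $\xi=o(KN)$, Eq.~(\ref{quasi}) is the discrepancy property of sparse quasi-random graphs~\cite{CG}. The difficulty is that the surviving repairs have been selected from exponentially many. We show that only $N\lambda^2$ repairs can matter, and then take a union bound over the possible survivors. Union bounds over resampling histories are familiar from Moser and Tardos~\cite{MT}.

\begin{proof}
\textit{Ages.} Generate $G_0$ by $N$ preliminary steps $t=-N+1,\dots,0$, which strip and repair the nodes in a fixed order. The result has the law $G(N,p)$. At any time, the \textit{birth} $t_w$ of a node $w$ is its latest repair. If $u$ is older than $w$, they are linked exactly when $u\in S_{t_w}$.

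\textit{Lower bound.} Let $h=\lceil N\lambda^{-1-\eta/2}\rceil$, $\ell=\lceil16/\eta\rceil$ and $s_0=N\lambda^{-1-\eta}/F(K)$. By~(\ref{ratio}), $F(K)$ is exponentially small in $\lambda$. So there are at most $2s_0$ steps up to time $s_0$, including the preliminary ones.

Suppose that $\Delta(G_s)\le K$ for some $0\le s\le s_0$, and let $A$ consist of the $h$ youngest nodes of $G_s$. Each $w\in A$ is still linked to all of $S_{t_w}\setminus A$. Hence at least $h$ steps $t\le s_0$ have $|S_t\setminus A|\le K$. Each of them has $d_t\le K+\ell$ or $|S_t\cap A|>\ell$.

By~(\ref{ratio}), the expected number of steps $t\le s_0$ with $d_t\le K+\ell$ is $O(s_0F(K))=o(h)$. It reaches $h/2$ with probability at most $\mathrm e^{-h}$. For a fixed $A$, Eq.~(\ref{thin}) shows that a step has both $|S_t\setminus A|\le K$ and $|S_t\cap A|>\ell$ with conditional probability at most
\[
(hp)^{\ell}q^{-h}F(K)=O(\lambda^{-8})F(K).
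\]
The number of such steps reaches $h/2$ with probability at most $[O(\lambda^{-8})]^{h/2}$. There are at most $(\mathrm eN/h)^h\le(\mathrm e\lambda^2)^h$ sets $A$. Since $h\ge\sqrt N$, summing over $A$ and $K$ proves the lower bound in~(\ref{rgtime}).

\textit{Small repairs are rare.} By~(\ref{balance}), every step $1\le t<\tau_k$ with $d_t\le k$ lowers the number of links in the core. So at most $e(G_0)+1$ steps $1\le t\le\tau_k$ have $d_t\le k$, and Wald's identity gives $F(k)\,\E\tau_k\le N\lambda$. By Wald's identity again, the expected number of steps $t\le\tau_k$ with $d_t\le i$ is at most $2N\lambda F(i)/F(k)$, including the preliminary ones.

Using~(\ref{ratio}), choose $j=O(\ln\lambda)$ with $F(k-j)\le\lambda^{-4}F(k-1)$ for all $k\le(1-\varepsilon/2)\lambda$. By Markov's inequality, each of the bounds
\begin{equation}\label{rare}
\#\{t\le\tau_{K-1}:d_t\le K-j\}\le \frac N\lambda,\qquad
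\#\{t\le\tau_{K+j}:d_t\le K\}\le \frac N\lambda
\end{equation}
fails with probability $O(\lambda^{-2})$. So w.h.p.\ they hold for all $K$ in the range.

\textit{Few repairs can survive.} Put $k_*=\lceil\varepsilon\lambda\rceil$, $T=\tau_{k_*-1}$ and $L_t^*=\max(L_t,k_*)$. Call step $t$ a \textit{candidate} if it is preliminary or if $d_t\le L_t^*+1$. Effective steps are candidates, so every node of a core was born at a candidate step.

For $1\le t<T$ we have $\Delta(G_t)\ge L_t^*$, so a step with $d_t\le L_t^*-1$ lowers the number of links in the core. Also $F(L_t^*+1)\le(1+2/\varepsilon)^2F(L_t^*-1)$ by~(\ref{ratio}). The expected number of candidates up to time $T$ is therefore at most
\[
N+(1+2/\varepsilon)^2\,[\E e(G_0)+1]=O(N\lambda).
\]
W.h.p.\ there are at most $M=\lfloor N\lambda^2\rfloor$ of them.

\textit{Counting links.} Number the candidates in order of time, and let the $i$th have node $v^{(i)}$, set $S^{(i)}$ and size $d^{(i)}$. Fix $J\subset\{1,\dots,M\}$ with $|J|\le N$. For $i\in J$ let $Z_i=\{v^{(i')}:i'\in J,\ i'<i\}\setminus\{v^{(i)}\}$, and put
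\[
Y_J=\sum_{i\in J}|S^{(i)}\cap Z_i|,\qquad \mu_J=\sum_{i\in J}\frac{d^{(i)}|Z_i|}{N-1}.
\]
Given the past and $d^{(i)}$, the set $Z_i$ is known and $S^{(i)}$ is a uniform set of size $d^{(i)}$. So $|S^{(i)}\cap Z_i|$ is hypergeometric. Its exponential moments are at most those for sampling with replacement~\cite[Theorem~4]{Hoeffding}. Successive conditioning gives
\[
\E\exp[xY_J-(\mathrm e^x-1)\mu_J]\le1\qquad\text{for all real }x.
\]
Take $x=\pm\sqrt{\ln\lambda/\lambda}$ and use $\mathrm e^x-1\le x+x^2$. Then $|Y_J-\mu_J|\le|x|\mu_J+3\xi$, except with probability $2\lambda^{-3N}$. There are at most $(\mathrm e\lambda^2)^N$ sets $J$, so w.h.p.\ this holds for all of them.

Now let $1\le s\le T$, let $A$ be a set of nodes of $H_s$, and let $J$ index their births. Then $Y_J=e_{H_s}(A)\le e(G_0)$, which is w.h.p.\ at most $N\lambda$. Hence $|x|\mu_J=O(\xi)$, and
\begin{equation}\label{ages}
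e_{H_s}(A)=\sum_{w\in A}\frac{d_{t_w}\,r_A(w)}{N-1}+O(\xi),
\end{equation}
where $r_A(w)$ is the number of nodes of $A$ older than $w$.

\textit{Structure.} Let $1\le s\le\tau_{K-1}$. The first bound in~(\ref{rare}) gives $\sum_w(K-d_{t_w})^+\le jN+N=O(\xi)$, where $x^+=\max(x,0)$. Since $\sum_{w\in A}r_A(w)=\binom{|A|}{2}$, Eq.~(\ref{ages}) becomes
\begin{equation}\label{excess}
e_{H_s}(A)=\frac{K|A|^2}{2N}+Q(A)+O(\xi),\qquad Q(A)=\sum_{w\in A}\frac{(d_{t_w}-K)^+r_A(w)}{N-1}.
\end{equation}
The function $Q$ is nonnegative and increases with $A$. If $I(s)=1/K$, then $s\ge\tau_K\ge1$, and $e(H_s)\le e(H_{\tau_K})\le NK/2$. Taking $A$ to be the whole core shows that $Q(A)=O(\xi)$ for that set, and hence for every set. As $G_s$ and $H_s$ differ by fewer than $N$ links, Eq.~(\ref{quasi}) follows.

\textit{Upper bound.} Equation~(\ref{excess}) gives $e(H_{\tau_K})\ge NK/2-O(\xi)$, while $e(H_{\tau_{K+j}+1})\le N(K+j)/2$. By~(\ref{balance}), only $O(\xi)$ steps with $\tau_{K+j}<t<\tau_K$ can have $d_t\le K$. With the second bound in~(\ref{rare}), at most $C_1\xi$ steps before $\tau_K$ have $d_t\le K$, for some $C_1=C_1(\varepsilon)$. By the Chernoff bound, the first $\lceil2C_1\xi/F(K)\rceil$ steps contain more than $C_1\xi$ such steps, except with probability exponentially small in $\xi$. This proves the upper bound for all $K$.
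\end{proof}

\subsection{Invulnerability of scale-free networks}

Let $k_v$ be the degree of $v$ in $G_0$, and let $n(x)=\#\{v:k_v>x\}$.

\begin{theorem}\label{sf}
Let $G_0$, $p$ and the integer $K$ depend on $N$, and put $n=n(K)$. Suppose that $K\to\infty$, $n\to\infty$, $\ln(N/n)=O(K)$, and that
\begin{enumerate}
\item[(a)] $n(K')/n\to1$ whenever $K'/K\to1$;
\item[(b)] $\sum_v(k_v-K)^+=O(Kn)$;
\item[(c)] the nodes with $k_v>K/2$ span $o(Kn)$ links of $G_0$.
\end{enumerate}
If $pn\to0$, then
\begin{equation}\label{main}
\frac{\tau_KF(K)}{n(K)}\longrightarrow1\quad\text{in probability}.
\end{equation}
\end{theorem}

For a power-law tail $n(x)\sim cNx^{1-\gamma}$ with $\gamma>2$, the condition $pn\to0$ reads $K\gg\lambda^{1/(\gamma-1)}$.

If degrees did not interact, as in the simplest process of~\cite{GKW}, each of the $n$ hubs would wait for one repair of degree at most $K$, and~(\ref{main}) would be immediate. But $\tau_K$ can be exponentially large in $\lambda$, and every node then receives exponentially many links. The following lemma shows that the harm done by these links is proportional to the probability $F(L_s-1)$ of making progress, however small that probability is.

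\begin{lemma}\label{drift}
Suppose that $L_s=L>k$, and that the set $D$ of nodes with degree at least $k$ in $H_s$ has size at most $h$. Put $\theta=phq^{-h}$. Let $\phi$ vanish on $\{0,\dots,k\}$ and have increments in $[0,1]$, and let $V(H)=\sum_{u\in H}\phi(\deg_Hu)$. Then
\begin{equation}\label{dr}
\E[V(H_{s+1})-V(H_s)\mid\text{past}]\le-\sum_{i<L}[\phi(i+1)-\phi(i)]F(i)+\theta F(L-1).
\end{equation}
For every node $u\notin D$,
\begin{equation}\label{touch}
\Prob(\text{step $s$ is effective and }u\in S_s\mid\text{past})\le pq^{-h-1}F(L-1).
\end{equation}
\end{lemma}

\begin{proof}
Write $d=d_s=X+Y$, with $X=|S_s\setminus D|$ and $Y=|S_s\cap D|$. We claim that
\begin{equation}\label{path}
V(H_{s+1})-V(H_s)\le-[\phi(L)-\phi(d)]^++Y\,\mathbf 1\{X\le L-1\}.
\end{equation}
If the step is not effective, the left side is zero and $d\ge L$, so the claim holds.

In case (i), the repair raises $V$ by at most $\phi(d)+Y$, and the next attack lowers it by at least $\phi(L)$. Here $d\le L$, so $Y\ge1$ forces $X\le L-1$.

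In case (ii), $H_{s+1}$ arises by deleting $v_{s+1}\in D$ from $H_s$ and then joining $v_s$ to $S_s\setminus\{v_{s+1}\}$. The change in $V$ is at most $\phi(d-1)-\phi(L)+Y-1$. Here $d-1\le L$, so $Y\ge2$ forces $X\le L-1$. This proves~(\ref{path}).

Given the past, $X$ and $Y$ are independent and $\E Y\le ph$. Taking expectations and using~(\ref{thin}) gives~(\ref{dr}). Finally, in both cases an effective step with $u\in S_s$ has $|S_s\setminus(D\cup\{u\})|\le L-1$. This event is independent of $\{u\in S_s\}$, so~(\ref{thin}) gives~(\ref{touch}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sf}]
Let $\sigma_k=\min\{s\ge1:L_s\le k\}$ and $\sigma=\sigma_K$. Then $\sigma\le\tau_K$. We first prove~(\ref{main}) with $\sigma$ in place of $\tau_K$.

\textit{Nodes at risk.} Let $\delta\to0$ so slowly that $\delta K\to\infty$, $\delta\ln(1/(pn))\to\infty$, and the number of links in (c) is $o(\delta Kn)$. Put $B=\{v:k_v>(1-2\delta)K\}$. By (a), $|B|\sim n$. Let $W_s$ be the set of nodes outside $B$ that belong to $S_t$ for at least $\delta K$ effective steps $t<s$.

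Links made at a step that is not effective are deleted at once. So a node outside $B\cup W_s$ that has never been attacked has degree below $(1-\delta)K$ in $H_s$, and below $K$ in $G_s$. Each of $v_1,\dots,v_\sigma$ has degree above $K$ when attacked. By induction on $s\le\sigma$, the set $B\cup W_s$ therefore contains $v_1,\dots,v_s$ and all nodes of degree at least $K$ in $H_s$.

Let $\zeta=\min\{s:|W_s|>\delta n\}$ and $h=|B|+\delta n\sim n$. For $k\ge K$ and $s<\sigma_k\wedge\zeta$, where $\wedge$ denotes the minimum, Lemma~\ref{drift} applies with this $h$. Moreover $q^{-h}\to1$ and $\theta\to0$.

\textit{Upper bound.} For $k\ge K$ define
\[
\rho_k(i)=0\quad(i\le k),\qquad\rho_k(k+1)=1,\qquad\rho_k(i+1)=\rho_k(i)+\frac{\pi(i)}{F(i)}\quad(i>k).
\]
This is the classical mean number of lower records needed to descend from $i$ to a value at most $k$. Since $\pi(i)/F(i)\le\ln[F(i)/F(i-1)]$,
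\begin{equation}\label{rho}
\rho_k(i)\le\min\left\{i-k,\ 1+\ln\frac{F(i-1)}{F(k)}\right\}\qquad(i>k).
\end{equation}
Let $R_k(H)=\sum_u\rho_k(\deg_Hu)$, and let $U_k(H)$ count the nodes of degree above $k$. For $\phi=\rho_k$ the sum in~(\ref{dr}) equals $F(L-1)$. For the indicator of $i>k$ it equals $F(k)$. Thus, for $s<\sigma_k\wedge\zeta$,
\begin{align}
\E[R_k(H_{s+1})-R_k(H_s)\mid\text{past}]&\le-(1-\theta)F(L_s-1),\label{dR}\\
\E[U_k(H_{s+1})-U_k(H_s)\mid\text{past}]&\le-F(k)+\theta F(L_s-1).
\end{align}
The nonnegative potential $\Phi_k=U_k+\theta R_k/(1-\theta)$ therefore has drift at most $-F(k)$.

The initial value of $\Phi_K$ may be much larger than $n$, so we descend in stages. Put $K_0=K$, and let $K_{j+1}$ be the least $k$ with $F(k)\ge F(K_j)/\theta$. If there is no such $k$, end the sequence with $K_{j+1}=N$, for which $\sigma_N=1$. In either case~(\ref{rho}) gives $\rho_{K_j}(i)\le1+\ln(1/\theta)$ for $i\le K_{j+1}$. So at time $\sigma_{K_{j+1}}$, if this is before $\zeta$,
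\[
\Phi_{K_j}\le h\left[1+\frac{\theta(1+\ln(1/\theta))}{1-\theta}\right]=(1+o(1))n ,
\]
uniformly in $j$. Optional stopping gives
\[
\E\big[\sigma_{K_j}\wedge\zeta-\sigma_{K_{j+1}}\wedge\zeta\big]\le(1+o(1))\frac{n}{F(K_j)}\le(1+o(1))\frac{n\,\theta^j}{F(K)}.
\]
Summing over $j$,
\begin{equation}\label{upper}
\E[\sigma\wedge\zeta]\le(1+o(1))\,n/F(K).
\end{equation}

\textit{Few other nodes become hubs.} Put $W=W_{\sigma\wedge\zeta}$ and $\Lambda=\sum_{s<\sigma\wedge\zeta}F(L_s-1)$. Equations~(\ref{rho}) and~(\ref{dR}), with (b), give $\E\Lambda=O(Kn)$. So the event $\mathcal E=\{2p\Lambda\le K\sqrt{pn}\}$ holds w.h.p.

Fix $u\notin B$, and let $c_s$ count the effective steps $t<s$ with $u\in S_t$. Put $z=(pn)^{-1/2}$. By~(\ref{touch}),
\[
z^{c_s}\exp\Big[-2p(z-1)\sum_{t<s}F(L_t-1)\Big],
\]
stopped at $\sigma\wedge\zeta$ or when $u$ enters $W_s$, is a nonnegative supermartingale starting from $1$. Hence
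\[
\Prob(u\in W,\ \mathcal E)\le \mathrm e^K(pn)^{\delta K/2}=\mathrm e^{-2\omega K},
\]
where $\omega\to\infty$ by the choice of $\delta$. By Markov's inequality, w.h.p.\ $|W|\le w:=N\mathrm e^{-\omega K}$. Since $\ln(N/n)=O(K)$ and $\delta\ge1/K$,
\begin{equation}\label{w}
w=o(\delta n),\qquad w\ln(\mathrm eN/w)=o(n).
\end{equation}
In particular, w.h.p.\ $\zeta>\sigma$.

\textit{Lower bound.} Assume that $|W|\le w$, and let $\mathcal A=\{v_1,\dots,v_\sigma\}\subset B\cup W$. A node outside $\mathcal A$ with $k_v>(1+\delta)K$ must have lost more than $\delta K$ original links to $\mathcal A$. The number of such nodes is at most
\[
\frac{2e_{G_0}(B)+K|W|}{\delta K}=o(n).
\]
By (a), $\mathcal A$ therefore contains all but $o(n)$ of the nodes with $k_v>K$, and $|\mathcal A|\sim n$.

A node of $\mathcal A\setminus\{v_\sigma\}$ whose last repair was at step $t$ is linked in $H_\sigma$ to all of $S_t\setminus\mathcal A$. So at least $(1-o(1))n$ steps $t<\sigma$ satisfy
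\begin{equation}\label{witness}
|S_t\setminus(B\cup W)|\le K .
\end{equation}
Fix a small $\eta>0$, and first replace $W$ in~(\ref{witness}) by a fixed set of size at most $w$. By~(\ref{thin}), each step then satisfies~(\ref{witness}) with conditional probability at most $(1+o(1))F(K)$. The probability that $(1-\eta)n$ of the first $(1-2\eta)n/F(K)$ steps do so is at most $\mathrm e^{-cn}$, with $c=c(\eta)>0$. By~(\ref{w}) there are only $\mathrm e^{o(n)}$ possible sets. Hence w.h.p.\ $\sigma\ge(1-2\eta)n/F(K)$.

The nonnegative variable $(\sigma\wedge\zeta)F(K)/n$ is thus w.h.p.\ at least $1-2\eta$ for each $\eta$, and its mean is at most $1+o(1)$ by~(\ref{upper}). It tends to $1$ in probability, and so does $\sigma F(K)/n$.

\textit{From the core to the network.} W.h.p.\ $H_\sigma$ has at most $h$ nodes of degree $K$, and it has none of higher degree. Call a later repair \textit{bad} if it has size at most $K+1$ and contains one of these nodes. By~(\ref{thin}), this has probability at most $hpF(K)/q=o(F(K))$. A repair of size above $K$ that is not bad makes the repaired node the unique node of maximum degree, and leaves the core unchanged. Thus w.h.p.\ no bad repair occurs up to and including the first step $t\ge\sigma$ with $d_t\le K$. In that case $\tau_K=t$, $v_t=v_\sigma$ and $H_t=H_\sigma$. The mean of $t-\sigma$ is below $1/F(K)=o(n/F(K))$, which proves~(\ref{main}).
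\end{proof}

We now specialize to the BA network with fixed $m$, in the standard form of~\cite{BRST}, with loops and repeated links erased.

\begin{corollary}\label{ba}
Let $G_0$ be the BA network, and let $K\to\infty$ with $\sqrt\lambda\ll K\le N^{1/7}$. Then $\tau_K/t_K\to1$ in probability, where
\begin{equation}\label{tK}
t_K=\frac{m(m+1)\,N}{(K+1)(K+2)\,F(K)} .
\end{equation}
In particular, if $\eta>0$ is fixed and $(1+\eta)t_K\le s\le(1-\eta)t_{K-1}$, then w.h.p.\ $I(s)=1/K$.
\end{corollary}

\begin{proof}
Before erasure the degrees sum to $2mN$. Also, w.h.p.\ the number of nodes of degree $k$ is
\[
\frac{2m(m+1)N}{k(k+1)(k+2)}+O(\sqrt{N\ln N})
\]
uniformly in $k\ge m$~\cite[Theorem~8.3]{Hofstad}. Subtract the contributions of degrees up to $x$ from the totals $N$ and $2mN$. For $x\to\infty$ with $x\le2N^{1/7}$ the errors are negligible, and
\begin{equation}\label{tails}
n(x)\sim\frac{m(m+1)N}{x^2},\qquad\sum_v(k_v-x)^+\sim\frac{m(m+1)N}{x}.
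\end{equation}
The sum of squared degrees after $i$ arrivals has mean $O(i\ln i)$, because the $t$th link multiplies its mean by at most $1+1/t$ up to an additive $O(1)$. So the $i$th node makes a loop or a repeated link with probability $O(i^{-1}\ln i)$. On average $O(\ln^2N)$ links are erased, which does not affect~(\ref{tails}).

Conditions (a) and (b) follow. Condition (c) holds because any $u$ nodes span at most $mu$ links. Finally $pn=O(\lambda/K^2)\to0$. Apply Theorem~\ref{sf} at $K$ and at $K-1$.
\end{proof}

For $K\le\lambda$, Eq.~(\ref{ratio}) gives $t_{K-1}/t_K\ge\lambda/K$. Below $K=\lambda/2$, each plateau of $I(s)$ thus lasts about as long as the whole preceding evolution, or longer, and is easily taken for a stationary state. For the parameters of~\cite{CYC}, namely $N=10^4$, $p=0.005$ and $m=2$, Eq.~(\ref{tK}) gives $t_{24}\approx3\times10^6$ and $t_{23}\approx6\times10^6$. The value reported there, from runs measured in millions of steps, is $I_c=0.042\approx1/24$. This comparison is only indicative, since $pn\approx0.5$ is not small.

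The two kinds of network can now be compared at equal times.

\begin{corollary}\label{compare}
Let $\lambda\to\infty$ with $\lambda\le N^{1/7}$, and let $s=\lfloor N\mathrm e^{\alpha\lambda}\rfloor$ with $\alpha\in(0,1)$ fixed. Let $\kappa\in(0,1)$ solve $1-\kappa+\kappa\ln\kappa=\alpha$. Put $k(s)=\min\{k:sF(k)\ge N\}$ and $b=\ln\lambda/\ln(1/\kappa)$. Then $k(s)\sim\kappa\lambda$, and w.h.p.\ the BA network and the random graph satisfy
\begin{equation}
\frac1{I^{sf}(s)}=k(s)-(2+o(1))b,\qquad
k(s)-(1+o(1))b\le\frac1{I^{rg}(s)}\le k(s)+\left(\tfrac12+o(1)\right)b .
\end{equation}
In particular, w.h.p.\ $I^{sf}(s)>I^{rg}(s)$.
\end{corollary}

\begin{proof}
If $k/\lambda\to x\in(0,1)$, the formula for $\pi(k+1)/\pi(k)$ gives $F(k)\sim\pi(k)/(1-x)$ and $F(k+1)/F(k)\to1/x$. Stirling's formula gives $\ln F(k)=-\lambda(1-x+x\ln x)+o(\lambda)$. Hence $k(s)\sim\kappa\lambda$. For fixed real $y$ and $K=\lfloor k(s)+yb\rfloor$, it follows that $sF(K)=N\lambda^{y+o(1)}$. Compare this with $\tau_KF(K)$, which is $N\lambda^{-2+o(1)}$ for the BA network by~(\ref{tK}), and obeys~(\ref{rgtime}) for the random graph.
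\end{proof}

\subsection{Topological changes of complex networks}

Throughout this subsection, RG networks are taken under the hypotheses of Theorem~\ref{rg}, at any time with $I(s)=1/K$. BA networks are taken at time $\tau_K$ under those of Corollary~\ref{ba}, with $K\le\lambda$. The statements hold w.h.p.

\textit{Degree distribution}. For RG networks, apply~(\ref{quasi}) to disjoint sets $A$, $A'$ and to their union. The number of links between them is
\begin{equation}\label{between}
K|A||A'|/N+O(\xi).
\end{equation}
The degrees in any set $A$ therefore sum to $K|A|+O(\xi)$. So all but $o(N)$ nodes have degree $(1+o(1))K$.

For BA networks, the initial tail above $K$ turns into a peak at $K$. To see this, fix $\eta>0$. By~(\ref{ratio}), $F(\lfloor(1-\eta)K\rfloor)=o(F(K))$. The union bound following~(\ref{witness}) then shows that at most $\eta n$ steps $t\le2n/F(K)$ have $|S_t\setminus(B\cup W)|\le(1-\eta)K$. So all but $o(n)$ nodes of $\mathcal A$ have $(1-o(1))K$ links to nodes outside $\mathcal A$.

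\textit{Average degree}. In the BA network, it follows that $(1+o(1))Kn$ links meet $\mathcal A$ at time $\tau_K$. Initially $\sum_{k_v>K}k_v+o(Kn)$ links did. Indeed, $\mathcal A$ spans $o(Kn)$ original links and differs from $\{v:k_v>K\}$ in $o(n)$ nodes. The initial degrees of those nodes sum to at most $o(Kn)+2e_{G_0}(B)+K|W|=o(Kn)$. Links that avoid $\mathcal A$ are unchanged, so the net loss is $\sum_v(k_v-K)^++o(Kn)$. Using~(\ref{tails}) for BA networks and~(\ref{quasi}) for RG networks,
\begin{equation}
\langle k\rangle^{sf}=2m-(2+o(1))\frac{m(m+1)}{K},\qquad
\langle k\rangle^{rg}=\frac1{I(s)}+O\big(\sqrt{\lambda\ln\lambda}\big).
\end{equation}
In these regimes this answers the question of~\cite{CYC} about the evolution of the average degree.

\textit{Clustering coefficient}. In the RG network, a triangle of the core gives three candidates $i<i'<i''\le M$ with $v^{(i)}\in S^{(i')}$ and $v^{(i)},v^{(i')}\in S^{(i'')}$. A candidate set is a repair set, conditioned at most by an upper bound on its size. It therefore contains one given node with probability at most $p$, and two with probability at most $p^2$. The expected number of such triples is at most $M^3p^3\le\lambda^9$. So all these cores have at most $\lambda^{10}$ triangles. Their clustering coefficient is $O(\lambda^{10}/N)$, which tends to zero if $\lambda=o(N^{1/10})$.

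\textit{Connectivity}. By~(\ref{between}), any two disjoint sets of linear size in the RG network are joined by a link. Hence, after the removal of any set containing a fixed fraction less than one of the nodes, a single component holds all but $o(N)$ of the remaining nodes. The picture of small, highly clustered groups proposed in~\cite{CYC} therefore does not hold for large RG networks in this regime.

\section{Conclusions}

We have determined how invulnerability grows under attack and repair when the hubs of the initial network are dilute. The value $1/K$ is reached at time $(1+o(1))n(K)/F(K)$, so to leading order the initial network enters only through its number of hubs. For BA networks this gives the explicit staircase~(\ref{tK}). Random graphs remain quasi-random, with an average degree that follows $1/I(s)$. At the times of Corollary~\ref{compare}, their value of $1/I(s)$ exceeds that of a BA network by an amount of order $\ln\lambda$.

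Some questions remain open. For RG networks we have not found the exact order of $\tau_KF(K)/N$: our bounds are $\lambda^{-1-o(1)}$ and $O(\sqrt{\lambda\ln\lambda})$. For BA networks the proof stops at $K$ of order $\sqrt\lambda$, where $pn$ ceases to be small. In both cases the nodes near the maximum degree interact strongly. Whether they then show the self-organized criticality asked about in~\cite{CYC} is not settled here.

\end{document}
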